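\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fix}{\mathsf{F}}
\newcommand{\orb}{\mathsf{Orb}}
\newcommand{\mean}{\mathsf{m}}
\newcommand{\mertens}{\mathcal{M}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\littleo}{\mathrm{o}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Shortest vectors and orbit-growth]{Shortest vectors and
orbit-growth for commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the orbit-counting theorem of Miles and Ward
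for expansive algebraic~$\Z^2$-actions whose periodic points grow at a
rate exceeding the entropy. The proof restores a factor missing from one
of their estimates, and gives an asymptotic formula for the number of
orbits of each length.
\end{abstract}

\maketitle

Suppose that~$\Z^d$ acts on a set, with finitely many orbits of each
finite length. Denote by~$\lat(n)$ the set of subgroups of index~$n$
in~$\Z^d$, by~$\fix(L)$ the number of points fixed by every element of a
subgroup~$L$, and by~$\orb(n)$ the number of orbits of length~$n$. When
these numbers have exponential growth rate~$g>0$, the analogues of the
prime number theorem and of Mertens' theorem concern the sums
\[
\pi(N)=\sum_{n\le N}\orb(n)
\qquad\text{and}\qquad
\mertens(N)=\sum_{n\le N}\frac{\orb(n)}{\eul^{gn}}.
\]

\begin{example}\label{ex:rankone}
Take~$d=1$, and suppose that~$\fix(n\Z)=\eul^{gn}+\bigo(\eul^{g'n})$
with~$0<g'<g$. Then~$\orb(n)\sim\eul^{gn}/n$, and hence
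\[
\pi(N)\sim\frac{\eul^{g(N+1)}}{(\eul^g-1)N},
\qquad
\mertens(N)\sim\log N.
\]
This is the pattern for hyperbolic systems, known from the work of Parry
and Pollicott~\cite{PP} and of Sharp~\cite{Sharp}.
\end{example}

\begin{example}\label{ex:fullshift}
For the full~$\Z^2$-shift on~$b\ge2$ symbols, each~$L\in\lat(n)$
fixes~$b^n$ points, and~$g=\log b$. All the subgroups of a given index
now contribute equally, and Miles and Ward~\cite{MWnil},~\cite[Ex.~7]{MW}
showed that~$\mertens(N)\sim\zeta(2)N$.
\end{example}

The main theorem of~\cite{MW} says that an expansive~$\Z^2$-action
defined by a polynomial resembles Example~\ref{ex:rankone}, rather than
Example~\ref{ex:fullshift}, whenever~$g$ is larger than the entropy. The
argument there, which is the only one we know of, uses Riemann sums in
two families of directions, bounds from~\cite{MWnil} for the M\"obius
function of the subgroup lattice, and a division of the subgroups into
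four classes, each estimated once for~$\mertens$ and again for~$\pi$.

Here we deduce the theorem from a single observation: up to a factor
close to~$1$, the number~$\fix(L)$ depends only on the index of~$L$ and
on a shortest vector in~$L$. No M\"obius function is needed, and both
estimates are read off from one formula for~$\orb(n)$. That formula also
shows that the lower bound for~$\pi(N)$ stated in~\cite{MW} is too large
by a factor of~$N$, so we prove it in its corrected form. All references
to statements in~\cite{MW} are to the arXiv version.

\section{Actions arising from a polynomial}

Let~$f=\sum c_{(a,b)}x^ay^b\in\Z[x^{\pm1},y^{\pm1}]$ have no zero
with~$|x|=|y|=1$, and write~$\T=\R/\Z$. We count the orbits of the shift
action of~$\Z^2$ on
\[
X_f=\Bigl\{z\in\T^{\Z^2}\Bigm|
\sum_{u\in\Z^2}c_uz_{u+w}=0\text{ for all }w\in\Z^2\Bigr\}.
\]
The condition on~$f$ is Schmidt's criterion~\cite{Schmidt} for this
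action to be expansive. For us its role is to make
\[
\ell(s,t)=\log|f(\eul^{2\pi\imag s},\eul^{2\pi\imag t})|
\]
a~$C^\infty$ function on~$\T^2$. Let~$\mean(K)$ be the mean of~$\ell$
over a closed subgroup~$K$ of~$\T^2$, with respect to Haar measure
on~$K$. By duality, the closed subgroups are the annihilators
\[
H^\perp=\{\xi\in\T^2\mid w\cdot\xi=0\text{ for all }w\in H\}
\]
of the subgroups~$H$ of~$\Z^2$, and~$H^\perp$ is infinite exactly
when~$H$ is cyclic (possibly trivial). Put
\begin{equation}\label{eq:gh}
h=\mean(\T^2),\qquad
g=\sup_{H\text{ cyclic}}\mean(H^\perp).
\end{equation}
Lind, Schmidt and Ward~\cite{LSW} identified~$h$ with the topological
entropy, and Lind~\cite{Lind} identified~$g$ with the upper growth rate
\[
\limsup_{n\to\infty}\max_{L\in\lat(n)}\frac1n\log\fix(L).
\]
Neither identification is used in the proof.

We need two standard facts. The first, from~\cite{LSW}, is that
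\begin{equation}\label{eq:fix}
\fix(L)=\eul^{n\mean(L^\perp)}\qquad\text{for }L\in\lat(n).
\end{equation}
Indeed, the points fixed by~$L$ form the kernel of an integer matrix
acting on~$\T^{\Z^2/L}$. The characters of~$\Z^2/L$ diagonalize this
matrix, with the non-zero
eigenvalues~$f(\eul^{2\pi\imag s},\eul^{2\pi\imag t})$
for~$(s,t)\in L^\perp$, and the order of the kernel is the modulus of the
determinant. Since~$\fix(L)\ge1$, the Riemann
sums~$\mean((j\Z^2)^\perp)$ for~$h$ are non-negative, so~$h\ge0$.

The second is the Hermite normal form: each~$L\in\lat(n)$ has a unique
expression
\begin{equation}\label{eq:hermite}
L=\langle(a,0),(b,n/a)\rangle\qquad\text{with }a\mid n,\quad0\le b<a.
\end{equation}
In particular,~$|\lat(n)|\le n^2$.

\begin{theorem}\label{thm:main}
Suppose that~$g>h$. Then, for suitable~$C_1,C_2>0$ and all~$N\ge2$,
\begin{equation}\label{eq:mertensbounds}
C_1\log N\le\mertens(N)\le C_2\log N
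\end{equation}
and
\begin{equation}\label{eq:pibounds}
C_1\le\frac{N\pi(N)}{\eul^{gN}}\le C_2.
\end{equation}
More precisely, the cyclic subgroups attaining the supremum
in~\eqref{eq:gh} form a finite list~$\Z v_1,\dots,\Z v_r$ with~$r\ge1$.
If~$k_i$ is the greatest common divisor of the coordinates of~$v_i$, then
\begin{equation}\label{eq:orbits}
\orb(n)=\frac{\eul^{gn}}{n}\bigl(p(n)+\bigo(1/n)\bigr),
\qquad\text{where }p(n)=\sum_{i\,:\,k_i\mid n}k_i,
\end{equation}
and there is a constant~$C_3$ with
\begin{equation}\label{eq:mertens}
\mertens(N)=r\log N+C_3+\bigo(1/N).
\end{equation}
\end{theorem}

All constants, including implied ones, depend only on~$f$. The statement
in~\cite[Th.~3]{MW} consists of~\eqref{eq:mertensbounds}, together
with~\eqref{eq:pibounds} without the factor~$N$. The upper bound
for~$\pi(N)$ given there follows from ours. The lower bound given there
fails for every~$f$ with~$g>h$, because~\eqref{eq:pibounds}
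forces~$\pi(N)/\eul^{gN}\to0$. The missing factor is the one already
visible in Example~\ref{ex:rankone}.

\begin{proof}
As in~\cite{MW}, we compare each~$L^\perp$ with an infinite subgroup
of~$\T^2$ and use a gap below the supremum in~\eqref{eq:gh}. We choose
the infinite subgroup differently, and make the comparison by Fourier
series.

Since~$\ell$ is smooth, it is the sum of an absolutely convergent Fourier
series~$\sum_w\hat\ell(w)\eul^{2\pi\imag w\cdot\xi}$, and
\[
C_4=\sum_{w\in\Z^2}\|w\|^4|\hat\ell(w)|<\infty,
\]
where~$\|\cdot\|$ is the Euclidean norm. The mean
of~$\eul^{2\pi\imag w\cdot\xi}$ over~$H^\perp$ is~$1$ if~$w\in H$ and~$0$
otherwise. So for every subgroup~$H$ of~$\Z^2$,
\begin{equation}\label{eq:poisson}
\mean(H^\perp)=\sum_{w\in H}\hat\ell(w).
\end{equation}
This is Poisson summation. It is the usual error formula for lattice
rules in numerical integration (see Sloan and Kachoyan~\cite{SK}), and
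has been applied to limits of Mahler measures by Boyd~\cite{Boyd} and by
Brunault, Guilloux, Mehrabdollahei and Pengo~\cite[Sec.~4.1]{BGMP}.

In each subgroup~$L$ of finite index choose a shortest non-zero vector,
and let~$H(L)$ be the cyclic group that it generates.

\begin{lemma}\label{lem:shortest}
\textup{(a)} Uniformly for~$L\in\lat(n)$,
\[
\fix(L)=\eul^{n\mean(H(L)^\perp)}\bigl(1+\bigo(1/n)\bigr).
\]
\textup{(b)} Let~$v\in\Z^2\setminus\{0\}$ have coordinates with greatest
common divisor~$k$, and let~$n>\|v\|^2$. The number of~$L\in\lat(n)$
with~$H(L)=\Z v$ is~$k$ if~$k\mid n$, and~$0$ otherwise.
\end{lemma}

\begin{proof}
Two linearly independent vectors~$v,w$ of~$L\in\lat(n)$ generate a
subgroup of~$L$ whose index in~$\Z^2$ is~$|\det(v,w)|$. Hence
\begin{equation}\label{eq:area}
\|v\|\,\|w\|\ge|\det(v,w)|\ge n.
\end{equation}

(a) If~$H(L)=\Z v$, then~$L\cap\R v=\Z v$ because~$v$ is shortest. So
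every~$w\in L\setminus\Z v$ is independent of~$v$,
and~$\|w\|^2\ge\|v\|\,\|w\|\ge n$. By~\eqref{eq:poisson},
\[
\bigl|\mean(L^\perp)-\mean(H(L)^\perp)\bigr|
\le\sum_{\|w\|^2\ge n}|\hat\ell(w)|\le\frac{C_4}{n^2},
\]
and the claim follows from~\eqref{eq:fix}.

(b) We have just seen that~$H(L)=\Z v$ implies~$L\cap\R v=\Z v$.
Conversely, if~$L\cap\R v=\Z v$, then~\eqref{eq:area}
gives~$\|w\|\ge n/\|v\|>\|v\|$ for all~$w\in L\setminus\Z v$,
so~$H(L)=\Z v$. The condition~$L\cap\R v=\Z v$ does not involve the norm,
so to count its solutions we may change the basis of~$\Z^2$ and assume
that~$v=(k,0)$. The solutions are then the subgroups~\eqref{eq:hermite}
with~$a=k$.
\end{proof}

For~$v\ne0$, formula~\eqref{eq:poisson} also
gives~$|\mean((\Z v)^\perp)-h|\le C_4/\|v\|^4$. As~$g>h$, only finitely
many cyclic subgroups~$H$ satisfy~$\mean(H^\perp)>(g+h)/2$. The supremum
in~\eqref{eq:gh} is therefore attained, at finitely many non-trivial
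subgroups~$\Z v_1,\dots,\Z v_r$, and there is some~$\lambda>0$ such
that~$\mean(H^\perp)\le g-\lambda$ for every other cyclic~$H$.

For large~$n$, Lemma~\ref{lem:shortest}(b) says that exactly~$p(n)$ of
the subgroups~$L\in\lat(n)$ have~$H(L)$ among the~$\Z v_i$. There are at
most~$n^2$ others, and~$p$ is bounded, so Lemma~\ref{lem:shortest}(a)
gives
\begin{equation}\label{eq:sum}
\begin{aligned}
S(n):=\sum_{L\in\lat(n)}\fix(L)
&=p(n)\eul^{gn}\bigl(1+\bigo(1/n)\bigr)
+\bigo\bigl(n^2\eul^{(g-\lambda)n}\bigr)\\
&=\eul^{gn}\bigl(p(n)+\bigo(1/n)\bigr).
\end{aligned}
\end{equation}
Enlarging the implied constant makes this valid for all~$n\ge1$.

Now~$S(n)$ counts the pairs~$(L,z)$ in which~$L\in\lat(n)$
fixes~$z\in X_f$. In exactly~$n\,\orb(n)$ of these,~$L$ is the whole
stabilizer of~$z$. In the rest the stabilizer has index at most~$n/2$,
which leaves at most~$\sum_{j\le n/2}S(j)$ choices for~$z$ and~$n^2$
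for~$L$. Since~$g>h\ge0$, it follows that
\[
0\le S(n)-n\,\orb(n)\le n^2\sum_{j\le n/2}S(j)
=\bigo\bigl(n^2\eul^{gn/2}\bigr)=\bigo\bigl(\eul^{gn}/n\bigr).
\]
With~\eqref{eq:sum}, this proves~\eqref{eq:orbits}.

It remains to sum over~$n$. By~\eqref{eq:orbits} there are
numbers~$\varepsilon_n=\bigo(1/n^2)$ with
\[
\mertens(N)=\sum_{i=1}^{r}\sum_{j\le N/k_i}\frac1j
+\sum_{n\le N}\varepsilon_n
=r\log N+C_3+\bigo(1/N),
\]
which is~\eqref{eq:mertens}. Similarly,
\begin{equation}\label{eq:pisum}
\frac{N\pi(N)}{\eul^{gN}}
=\sum_{j=0}^{N-1}\frac{N}{N-j}
\Bigl(p(N-j)+\bigo\Bigl(\frac{1}{N-j}\Bigr)\Bigr)\eul^{-gj}.
\end{equation}
As~$N/(N-j)\le1+j$, the~$j$th term is~$\bigo((1+j)\eul^{-gj})$, so the
sum is bounded. The terms are non-negative, and for large~$N$ the one
with~$0\le j<k_1$ and~$k_1\mid N-j$ is at least~$\frac12\eul^{-gk_1}$.
Thus~\eqref{eq:mertensbounds} and~\eqref{eq:pibounds} hold for large~$N$.
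After a change of constants they hold for all~$N\ge2$, because the fixed
point~$0\in X_f$ makes~$\pi(N)$ and~$\mertens(N)$ positive.
\end{proof}

Lemma~\ref{lem:shortest} does not require~$g>h$, and it also recovers
Lind's description of~$g$ for these actions. By~(a) the upper growth rate
is at most~$g$. By~(a) and~(b) it is at least~$\mean((\Z v)^\perp)$ for
each~$v\ne0$, and hence also at least the limit~$h$ of these numbers.

\section{Examples}

To apply Theorem~\ref{thm:main} one has only to find the
subgroups~$\Z v_i$. They determine the behaviour of~$\pi$ as well as that
of~$\mertens$: if~$p$ is regarded as a periodic function on~$\Z$, then
dominated convergence in~\eqref{eq:pisum} gives
\begin{equation}\label{eq:piexact}
\frac{N\pi(N)}{\eul^{gN}}=\sum_{j\ge0}p(N-j)\eul^{-gj}+\littleo(1).
\end{equation}
We revisit the two examples with~$g>h$ from~\cite{MW}, and then show that
the ratio in~\eqref{eq:pibounds} need not converge.

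\begin{example}
Take~$f=2+xy^2$, for which Jensen's formula gives~$h=\log2$. On the unit
torus~$|f|\le3$, with equality exactly when~$xy^2=1$.
So~$\mean(H^\perp)\le\log3$, with equality exactly when~$(1,2)\in H$, and
the only such cyclic subgroup is~$\Z(1,2)$. Thus~$g=\log3$
and~$r=k_1=1$, giving
\[
\mertens(N)=\log N+C_3+\bigo(1/N),\qquad
\pi(N)\sim\frac{3^{N+1}}{2N}.
\]

The coefficient of~$\log N$ is given as~$\frac12$ in~\cite[Ex.~5]{MW}.
That calculation omits the subgroups of odd index
\[
L=\langle(2b-1,0),(b,1)\rangle,\qquad b\ge2,
\]
which contain~$(1,2)$ and so have~$\mean(L^\perp)=\log3$. These subgroups
also show why we use a shortest vector rather than a vector of the
Hermite basis. In~\cite[Lem.~4]{MW} the group~$L^\perp$ is compared
with~$(\Z(b,1))^\perp$, and the two means are asserted to differ
by~$\bigo(1/b)$. In fact~$\mean((\Z(b,1))^\perp)=\log2$ for every~$b$, so
that estimate fails here. Lemma~\ref{lem:shortest}(a) takes its place.
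\end{example}

\begin{example}
For Lind's example~$f=3+x+y$ from~\cite{Lind}, on the unit torus we have
\[
\log|f|=\log3+\operatorname{Re}\sum_{j\ge1}
\frac{(-1)^{j-1}}{j3^j}(x+y)^j.
\]
Averaging over~$H^\perp$ replaces~$x^ay^b$ by~$1$ if~$(a,b)\in H$, and
by~$0$ otherwise. In particular~$h=\log3$. If~$H$ contains
neither~$(1,0)$ nor~$(0,1)$, then the term~$j=1$ disappears, and
discarding the terms with~$j$ even leaves
\[
\mean(H^\perp)-\log3
\le\sum_{j\ge3,\ j\text{ odd}}\frac1j\Bigl(\frac23\Bigr)^j
\le\frac{8}{45}<\log\frac43.
\]
The remaining cyclic subgroups are~$\Z(1,0)$ and~$\Z(0,1)$, and each has
mean~$\log4$ by Jensen's formula. Hence~$g=\log4$,~$r=2$
and~$k_1=k_2=1$, so
\[
\mertens(N)=2\log N+C_3+\bigo(1/N),\qquad
\pi(N)\sim\frac{2\cdot4^{N+1}}{3N}.
\]
The first formula refines the one in~\cite[Ex.~6]{MW}.
\end{example}

\begin{example}
Take~$f=2+x^q$ with~$q\ge1$. As for~$2+xy^2$, we have~$h=\log2$
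and~$g=\log3$, and~$\mean(H^\perp)=g$ exactly when~$(q,0)\in H$. The
subgroups~$\Z v_i$ are thus the groups~$\Z(k,0)$ with~$k\mid q$, and~$r$
is the number of divisors of~$q$. So every positive integer occurs as the
coefficient in~\eqref{eq:mertens}.

When~$q=2$, the value of~$p(n)$ is~$1$ for odd~$n$ and~$3$ for even~$n$.
By~\eqref{eq:piexact}, the ratio~$N\pi(N)/3^N$ tends to~$9/4$ along the
odd integers and to~$15/4$ along the even integers.
\end{example}

\end{document}
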